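\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\BB{\mathcal{B}}
\newcommand\wt{\operatorname{wt}}
\newcommand\adj{\operatorname{adj}}
\newcommand\ord{\operatorname{ord}}
\newcommand\wdt{\operatorname{wd}}
\newcommand\flr[1]{\lfloor #1\rfloor}

\title{Negative moments of lattice paths with arbitrary steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{combinatorial reciprocity, lattice paths, block Hankel determinants, banded matrices, Newton polygons}
\subjclass[2020]{Primary: 05A15; Secondary: 05A19, 15A15}

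\begin{document}

\begin{abstract}
The weighted number of Motzkin paths in a strip extends to negative lengths by means of its linear recurrence. Jang, Kim, Kim, Song, and Song proved a reciprocity theorem between Hankel determinants of these numbers at the floor of the strip and their negative versions at the ceiling. In this paper we extend the theorem to arbitrary step sets and determine when the endpoints of the paths can be kept near the floor and the ceiling. For generic weights, and up to a bounded number of endpoints, this is possible exactly when the horizontal axis cuts the Newton polygon of the steps into two triangles. In that case the identity is explicit. In particular, we obtain a reciprocity theorem for block Hankel determinants of banded matrices of any bandwidth.
\end{abstract}

\maketitle

\section{Introduction}

A counting sequence that satisfies a linear recurrence with constant coefficients has a natural value at every negative index. An identity explaining these values is a combinatorial reciprocity theorem in the sense of Stanley \cite{Stanley}. Cigler and Krattenthaler \cite{CK} found such theorems for Dyck paths of bounded height and for Hankel determinants of their numbers. Jang, Kim, Kim, Song, and Song \cite{JKKSS} extended the Hankel determinant identity to weighted Motzkin paths, that is, to bounded moments of orthogonal polynomials, and thereby settled two conjectures from \cite{CK}.

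To state their result, we index rows and columns of matrices from \(0\). For an \(N\times N\) matrix \(A\), let \(A^R\) be the matrix with entries \(A^R_{r,s}=A_{N-1-s,N-1-r}\).

\begin{thm}\label{thm:J}\cite[Theorem~6.1]{JKKSS}
Let \(A\) be an invertible tridiagonal matrix of size \(N=k+m\) with \(A_{i-1,i}=1\) and \(A_{i,i-1}=\lambda_i\ne0\). Then
\[
\det\bigl((A^{n+i+j})_{0,0}\bigr)_{i,j=0}^{k-1}
=\Bigl(\prod_{i=1}^{N-1}\lambda_i^{k-i}\Bigr)\det(A)^n
\det\bigl(((A^R)^{-n+i+j})_{0,0}\bigr)_{i,j=0}^{m-1}.
\]
\end{thm}

Here we have shifted the index \(n\) of \cite{JKKSS} and reversed the rows and columns on the right. The left-hand side involves only paths that start and end on the floor of a strip, and the right-hand side only negative versions of paths that start and end on its ceiling.

Hopkins and Zaimi \cite{HZ} proved a reciprocity theorem for nonintersecting paths in a chain of copies of a planar network, similar to a theorem of Speyer \cite{Speyer} on perfect matchings. Their sources and sinks are spread over whole cross sections of the network. In this paper we consider lattice paths with arbitrary steps, whose networks are usually not planar, and ask when the endpoints can be kept at the floor and the ceiling as in Theorem~\ref{thm:J}.

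\medskip

For steps of horizontal length one this is always possible. Define
\[
H_k^{p,q}(n;A)=\det\Bigl(\bigl(A^{n+\flr{i/p}+\flr{j/q}}\bigr)_{i\bmod p,\;j\bmod q}\Bigr)_{i,j=0}^{k-1}.
\]
Block Hankel matrices of this form are the moment matrices of mixed multiple orthogonal polynomials; see \cite{BFM}.

\begin{thm}\label{thm:banded}
Let \(p,q,k,m\ge1\), and let \(A\) be an invertible matrix of size \(N=k+m\) with \(A_{r,s}=0\) unless \(-q\le s-r\le p\). Suppose that all entries \(A_{h,h+p}\) and \(A_{h+q,h}\) are nonzero. Then, for all \(n\in\ZZ\),
\[
H^{p,q}_k(n;A)=
\prod_{h=0}^{N-p-1}A_{h,h+p}^{\flr{(k-1-h)/p}}
\prod_{h=0}^{N-q-1}A_{h+q,h}^{\flr{(k-1-h)/q}}
\cdot\det(A)^n\,H^{p,q}_m(-n;A^R).
\]
\end{thm}

Theorem~\ref{thm:J} is the case \(p=q=1\). The case \(p=1\) covers \L ukasiewicz paths.

\medskip

We now describe the general setting. A \emph{step set} is a finite set \(S\subset\ZZ^2\) that lies in an open half-plane \(\{x>\theta y\}\) and has points above and below the \(x\)-axis. A step \((a,j)\) has \emph{length} \(a\) and \emph{height} \(j\). We consider paths with steps in \(S\) in the strip \(\Sigma=\ZZ\times\{0,\dots,N-1\}\). A step \(\sigma\) starting at height \(r\) has a weight \(w_{\sigma,r}\) in a field \(F\) of characteristic zero. The weights are \emph{generic} if they are independent indeterminates generating \(F\) over \(\CC\). Put
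\[
K(z)=I-W(z),\qquad W(z)_{r,s}=\sum_{\sigma=(a,s-r)\in S}w_{\sigma,r}z^a\qquad(0\le r,s<N),
\]
and let \(P(z)=\det K(z)\) and \(d=\deg P\).

For large \(n\), the total weight of the paths from \((0,r)\) to \((n,s)\) satisfies the linear recurrence given by \(P\). Running the recurrence backwards from large \(n\) defines the \emph{moments} \(\mu_{n,r,s}\) for all \(n\in\ZZ\). For \(u=(x,r)\) and \(v=(x',s)\) we write \(\mu(u,v)=\mu_{x'-x,r,s}\) and \(v+n=(x'+n,s)\). For ordered sets \(U,V\subset\Sigma\), let \(\mu(U,V)\) be the matrix \((\mu(u,v))_{u\in U,v\in V}\).

\begin{defn}\label{def:law}
Let \(0<k<d\). A \emph{reciprocity law of size \(k\)} is an identity
\begin{equation}\label{eq:law}
\det\mu(U,V+n)=C\gamma^n\det\mu(U^*,V^*-n)\qquad(n\in\ZZ)
\end{equation}
whose sides are not identically zero. Here \(C,\gamma\in F\setminus\{0\}\), and \(U,V,U^*,V^*\) are any nonempty finite subsets of \(\Sigma\) with \(|U|=|V|=k\) and \(|U^*|=|V^*|\).

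The \emph{depth} of the law is the least \(D\ge1\) such that each of \(U,V\) has at least one point, and all but at most \(D\) points, in the lowest \(D\) rows, and the same holds for \(U^*,V^*\) and the highest \(D\) rows.
\end{defn}

Theorem~\ref{thm:J} is a law of depth \(1\), and every law has depth at most \(N\).

\begin{defn}
The \emph{Newton polygon} \(\Delta\) of \(S\) is the convex hull of \(S\cup\{(0,0)\}\). We call \(S\) \emph{bitriangular} if both \(\Delta\cap\{y\ge0\}\) and \(\Delta\cap\{y\le0\}\) are triangles.
\end{defn}

Our main result is the following classification.

\begin{thm}\label{thm:main}
Let \(S\) be a step set that generates the group \(\ZZ^2\), and let the weights be generic. There are positive constants \(L,D_0,\varepsilon\), depending only on \(S\), with the following properties.
\begin{enumerate}
\item If \(N\) is a sufficiently large multiple of \(L\), then there is a reciprocity law of every size \(0<k<d\).
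\item If \(S\) is bitriangular, then the laws in \textup{(1)} can be chosen with depth at most \(D_0\).
\item If \(S\) is not bitriangular, then, for every \(N\), every reciprocity law has depth at least \(\varepsilon N\).
\end{enumerate}
\end{thm}

Thus the least possible depth is either bounded or of the largest possible order. The assumption that \(S\) generates \(\ZZ^2\) is a normalization. It is achieved by passing to the lattice generated by \(S\), with a basis whose first vector is horizontal, and this does not affect whether \(S\) is bitriangular.

Every step set with steps of length one is bitriangular, and it stays so if we add horizontal steps of any lengths. This includes Schr\"oder paths. On the other hand, the steps \((1,1),(1,0),(1,-1),(0,-1)\) of the Motzkin--Schr\"oder paths of Kim and Stanton \cite{KS} do not form a bitriangular set.

\medskip

In Section~\ref{sec:general} we prove a reciprocity theorem for every step set. As in \cite{HZ,JKKSS}, it comes from Jacobi's formula for the minors of an inverse matrix. In Section~\ref{sec:hankel} we move the endpoints to the boundary for bitriangular step sets and deduce Theorem~\ref{thm:banded}. The hardest part of Theorem~\ref{thm:main} is (3), because the four sets in \eqref{eq:law} are arbitrary. Section~\ref{sec:generic} studies the Galois group and a degeneration of \(P\), and Section~\ref{sec:proof} completes the proof. In Section~\ref{sec:singular} we remove the invertibility assumption from Theorem~\ref{thm:J}.

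\section{Preliminaries}\label{sec:prelim}

In this section we express the moments by a transfer matrix and prove a lemma on forced paths.

Throughout the paper, \(p\) and \(-q\) are the largest and smallest heights of steps, and \(\Delta\) meets the \(x\)-axis in the segment from \((0,0)\) to \((c,0)\). The number \(c\) is positive and rational. We write \(x(u),y(u)\) for the coordinates of \(u\). If \(u,u'\in\Sigma\) and \(u'-u\in S\), we write \(u\to u'\) and denote the weight of this step by \(w(u,u')\).

The form \(x-\theta y\) increases at every step. Hence this graph on \(\Sigma\) is acyclic, and a nonempty path returning to its initial height has positive length. It follows that \(P\) is a polynomial with \(P(0)=1\). Let
\[
\delta=(-1)^d[z^d]P(z)
\]
be the product of the inverses of its roots.

Expand \((K(z)^{-1})_{r,s}\) as a Laurent series at \(z=0\) and at \(z=\infty\), and let \(\mu^+_{n,r,s}\) and \(\mu^-_{n,r,s}\) be the respective coefficients of \(z^n\). The first is the total weight of the paths from \((0,r)\) to \((n,s)\), and the second vanishes for large \(n\). The difference of the two expansions of \(K^{-1}\) is annihilated by \(P\), so
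\begin{equation}\label{eq:diff}
\mu_{n,r,s}=\mu^+_{n,r,s}-\mu^-_{n,r,s}.
\end{equation}
This difference is also annihilated by \(K\) on either side.

\begin{lem}\label{lem:transfer}
There are row vectors \(\phi_u\) spanning \(F^d\), column vectors \(\psi_v\), and a matrix \(T\) with \(\det T=\delta\), such that \(\phi_{u-1}=\phi_uT\) and
\[
\mu(u,v+n)=\phi_uT^n\psi_v\qquad(u,v\in\Sigma,\ n\in\ZZ).
\]
Moreover,
\begin{equation}\label{eq:rec}
\phi_u=\sum_{u\to u'}w(u,u')\phi_{u'},\qquad
\psi_v=\sum_{v'\to v}w(v',v)\psi_{v'}.
\end{equation}
\end{lem}
\begin{proof}
Consider the quotient of \(F[z^{\pm1}]^N\) by the submodule generated by the rows of \(K\). By the Smith normal form, it has dimension \(d\) over \(F\), and multiplication by \(z^{-1}\) is a linear map \(T\) of determinant \(\delta\). Let \(\phi_{(x,r)}\) be the class of \(z^x\) times the \(r\)th standard basis vector. The first identities in \eqref{eq:rec} are the defining linear relations of the quotient. Since \(K\) annihilates the moment series on the left, \(\phi_u\mapsto\mu(u,v)\) defines a linear functional \(\psi_v\). Annihilation on the right gives the second identities.
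\end{proof}

We will use the Lindstr\"om--Gessel--Viennot lemma \cite{GV,Lindstrom} together with the next lemma, which extends the forcing of initial and final steps used in \cite{CK,JKKSS}.

\begin{lem}\label{lem:forced}
Suppose that a linear form \(f\) has a positive maximum on \(S\), attained only at \(\sigma\). Suppose that a finite set \(\Omega\subset\Sigma\) is partitioned into paths that use only the step \(\sigma\), with starting points \(X\) and ending points \(Y\). Then there is no other family of \(|X|\) vertex-disjoint paths from \(X\) to \(Y\) in \(\Omega\).
\end{lem}
\begin{proof}
Any such family has at most \(|\Omega|-|X|\) steps. The sum of \(f\) over its steps depends only on \(X\) and \(Y\), so it equals \((|\Omega|-|X|)f(\sigma)\). Hence every step is \(\sigma\). Each path must stop at the first point of \(Y\) that it meets.
\end{proof}

\section{Reciprocity for arbitrary step sets}\label{sec:general}

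In this section we prove a reciprocity theorem with no assumption on the Newton polygon.

A supporting line of \(\Delta\) at \((c,0)\) has an equation \(\beta=c\), where \(\beta(x,y)=x-\vartheta y\) and \(\beta\le c\) on \(\Delta\). We call
\[
\BB=\{u\in\Sigma:0\le\beta(u)<c\}
\]
a \emph{band}. Since \(\deg K_{r,s}\le c+\vartheta(s-r)\), we have
\begin{equation}\label{eq:deg}
d\le cN,\qquad \deg(\adj K)_{r,s}\le c(N-1)+\vartheta(s-r).
\end{equation}
We call the weights \emph{regular} if \(d=cN\). If all steps have length one, then \(K=I-zA\) for a matrix \(A\), and regularity means that \(A\) is invertible.

\begin{lem}\label{lem:band}
If the weights are regular and \(\BB\) is a band, then \(|\BB|=d\). Moreover, for \(u,v\in\BB\), the moment \(\mu(u,v)\) is the total weight of the paths from \(u\) to \(v\).
\end{lem}
\begin{proof}
By \eqref{eq:deg}, we have \(\mu^-_{n,r,s}=0\) for \(n-\vartheta(s-r)>-c\). Since \(\beta(v-u)>-c\) for \(u,v\in\BB\), the second statement follows from \eqref{eq:diff}. By acyclicity, every principal minor of \(\mu(\BB,\BB)\) equals \(1\). In particular the vectors \(\phi_u\), \(u\in\BB\), are independent.

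The vectors \(\phi_u\) with \(\beta(u)<0\) span \(F^d\), because a finite spanning set can be translated to the left by a power of \(T\). Along a long path \(\beta\) eventually becomes nonnegative, and it increases by at most \(c\) at each step. Iterating \eqref{eq:rec} therefore expresses each of these vectors through those indexed by \(\BB\). Thus \(|\BB|=d\).
\end{proof}

\begin{thm}\label{thm:general}
Let \(S\) be any step set with regular weights. Let \(\BB=U\sqcup V^*\) and \(\BB'=V\sqcup U^*\) be two bands, possibly equal, ordered so that \(U\) and \(V\) come first. Suppose that \(|U|=|V|\) and that no path leads from \(U\) to \(V^*\) or from \(U^*\) to \(V\). Then, for all \(n\in\ZZ\),
\[
\det\mu(U,V+n)=\det\mu(\BB,\BB')\,\delta^n\det\mu(U^*,V^*-n),
\]
and \(\det\mu(\BB,\BB')\ne0\).
\end{thm}
\begin{proof}
By Lemma~\ref{lem:band},
\[
G:=\mu(\BB,\BB)=\begin{pmatrix}G_1&0\\ *&G_2\end{pmatrix},\qquad
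G':=\mu(\BB',\BB')=\begin{pmatrix}G'_1&*\\0&G'_2\end{pmatrix},
\]
where the diagonal blocks have determinant \(1\). Let \(X\) and \(Y\) be the \(d\times d\) matrices formed by the \(\phi_u\) and the \(\psi_u\) for \(u\in\BB\), and define \(X',Y'\) likewise for \(\BB'\). They are invertible since \(XY=G\) and \(X'Y'=G'\).

The matrix \(M=\mu(\BB,\BB'+n)=XT^nY'\) has determinant \(\delta^n\det\mu(\BB,\BB')\ne0\), and
\[
\mu(\BB',\BB-n)=X'T^{-n}Y=G'M^{-1}G.
\]
Taking lower right blocks gives \(\mu(U^*,V^*-n)=G'_2(M^{-1})_{22}G_2\). By Jacobi's formula, \(\det(M^{-1})_{22}=\det M_{11}/\det M\). Since \(M_{11}=\mu(U,V+n)\), the theorem follows.
\end{proof}

By acyclicity, partitions as in Theorem~\ref{thm:general} exist for every value of \(|U|\) between \(0\) and \(d\).

\section{Reciprocity for block Hankel determinants}\label{sec:hankel}

In this section \(S\) is bitriangular and the weights are regular. We move the points in Theorem~\ref{thm:general} to the boundary of the strip.

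There is a unique highest step \(\sigma_+=(a,p)\) and a unique lowest step \(\sigma_-=(b,-q)\). Put
\[
\alpha=x-\frac ap\,y,\qquad \beta=\alpha+\frac cp\,y,\qquad
\alpha'=x+\frac bq\,y,\qquad \beta'=\alpha'-\frac cq\,y.
\]
Then \(\Delta=\{\alpha\ge0,\ \alpha'\ge0,\ \beta\le c,\ \beta'\le c\}\), and
\[
\alpha(\sigma_+)=\alpha'(\sigma_-)=0,\qquad \beta(\sigma_+)=\beta'(\sigma_-)=c.
\]
Let \(\BB\) and \(\BB'\) be the bands defined by \(\beta\) and \(\beta'\). The same inequalities define \emph{extended bands} in \(\ZZ^2\). The \emph{level} of a point \(u\) is \(-p\alpha(u)/c\) in the first extended band, and \(q\alpha'(u)/c\) in the second. It differs from \(y(u)\) by less than \(\max(p,q)\).

Order each band by increasing level, breaking ties by decreasing height. Fix \(0<k<d\). Let \(U\) and \(V\), the \emph{lower sets}, consist of the first \(k\) points of \(\BB\) and \(\BB'\). The \emph{upper sets} are \(V^*=\BB\setminus U\) and \(U^*=\BB'\setminus V\). No step decreases \(\alpha\) or \(\alpha'\). A step preserving \(\alpha\) goes up, and a step preserving \(\alpha'\) goes down. Hence these sets satisfy the assumptions of Theorem~\ref{thm:general}.

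\begin{defn}
A point of a lower set is \emph{free} if its level is smaller than that of every point of its extended band lying in the upper set or above the strip. A point of an upper set is \emph{free} if its level is larger than that of every point of its extended band lying in the lower set or below the strip.

Translate each free point by an integer multiple of \(\sigma_+\) for the band \(\BB\), and of \(\sigma_-\) for the band \(\BB'\). Points of lower sets are moved as far down as possible in \(\Sigma\), and points of upper sets as far up as possible. The other points are not moved. For each of the four sets \(X\), let \(\widehat X\) be the resulting ordered set. Let \(\wt(X)\) be the product of the weights of the straight paths, with steps \(\sigma_+\) or \(\sigma_-\), between the old and new positions.
\end{defn}

\begin{thm}\label{thm:hankel}
Suppose that \(S\) is bitriangular, the weights are regular, and all weights of \(\sigma_+\) and \(\sigma_-\) are nonzero. Then, for all \(n\in\ZZ\),
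\[
\det\mu(\widehat U,\widehat V+n)
=\frac{\wt(U)\wt(V)}{\wt(U^*)\wt(V^*)}\,\det\mu(\BB,\BB')\,\delta^n
\det\mu(\widehat U^*,\widehat V^*-n).
\]
If \(\beta=\beta'\), then \(\det\mu(\BB,\BB')=\pm1\). Otherwise \((c,0)\in S\) and
\[
\det\mu(\BB,\BB')=\pm\prod_{r=0}^{N-1}w_{(c,0),r}^{\,e_r},
\]
where row \(r\) of \(\BB'\) is row \(r\) of \(\BB\) translated by \(e_r\).
\end{thm}
\begin{proof}
The set \(X\) of free points of \(U\) has the form
\[
X=\{u\in\ZZ^2: y\ge0,\ \alpha>\alpha_0,\ 0\le\beta<c\}
\]
for some \(\alpha_0\). Consider the triangle
\[
\Omega=\{u\in\ZZ^2:y\ge0,\ \alpha>\alpha_0,\ \beta<c\}.
\]
Every point of \(\Omega\) reaches a unique point of \(X\) by steps \(\sigma_+\). Hence \(\Omega\subset\Sigma\), and the straight paths from the moved points to \(X\) partition \(\Omega\).

A step in \(\Sigma\) starting in \(\Omega\setminus X\) ends in \(\Omega\). Iterating \eqref{eq:rec}, we can thus write the vectors \(\phi\) of the moved points in terms of the \(\phi_u\), \(u\in X\). The coefficients are the total weights of paths in \(\Omega\) stopped on reaching \(X\). By the Lindstr\"om--Gessel--Viennot lemma and Lemma~\ref{lem:forced} with \(f=y\), the coefficient matrix has determinant \(\wt(U)\). So replacing \(U\) by \(\widehat U\) multiplies \(\det\mu(U,\cdot)\) by \(\wt(U)\).

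The same argument applies to \(V\), \(U^*\), and \(V^*\), with triangles of the forms
\[
\{y\ge0,\,\alpha'<\alpha_1,\,\beta'\ge0\},\quad
\{y<N,\,\alpha'>\alpha_2,\,\beta'<c\},\quad
\{y<N,\,\alpha<\alpha_3,\,\beta\ge0\}.
\]
For \(V\) and \(V^*\) we follow paths backwards using the recurrence for \(\psi\), and for \(V\) and \(U^*\) we take \(f=-y\). The identity now follows from Theorem~\ref{thm:general}.

If \(\beta=\beta'\), the bands differ only in their order, and \(\det\mu(\BB,\BB')=\pm1\) by Lemma~\ref{lem:band}. Otherwise \((c,0)\) is a vertex of \(\Delta\), hence a step, and it is the unique maximizer of \(\beta+\beta'\) on \(S\). For large \(n\), the determinant of \(\mu(\BB,\BB'+n)\) is a signed sum over vertex-disjoint families of paths. Such a family stays in \(\{\beta\ge0,\ \beta'<n+c\}\), since a path leaving this region would have to pass through another starting or ending point. The region is partitioned by paths with steps \((c,0)\), with \(n+e_r\) steps in row \(r\). By Lemma~\ref{lem:forced},
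\[
\delta^n\det\mu(\BB,\BB')=\pm\prod_r w_{(c,0),r}^{\,n+e_r}
\]
for all large \(n\). Therefore \(\delta=\pm\prod_rw_{(c,0),r}\), and the formula follows.
\end{proof}

\begin{prop}\label{prop:depth}
The sets \(\widehat U,\widehat V,\widehat U^*,\widehat V^*\) satisfy the depth condition in Definition~\ref{def:law} with \(D\) depending only on \(S\). If \(\gcd(a,p)=\gcd(b,q)=1\) and \(\min(k,d-k)\) exceeds a constant depending only on \(S\), then every point is free. In that case the two matrices in Theorem~\ref{thm:hankel} are, up to order, a \(p\times q\) array and a \(q\times p\) array of Hankel matrices.
\end{prop}
\begin{proof}
A row contains at most \(\lceil c\rceil\) points of a band. The gaps between nonempty rows are bounded, because \(\beta\) and \(\beta'\) have rational coefficients. Hence the first point of a band is at bounded distance from the floor, and the last point is at bounded distance from the ceiling. Free points are moved into the lowest or highest \(\max(p,q)\) rows.

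A point that is not free either has the level shared by the \(k\)th and \((k+1)\)st points of its band, or is a point of a lower set near the ceiling, or is a point of an upper set near the floor. Here ``near'' means within distance \(2\max(p,q)\). The number of such points is bounded, which proves the first statement.

Under the coprimality assumption the levels in a band are distinct, so the first case does not occur. The other two cases force \(d-k\) or \(k\) to be bounded. Finally, the moved points are the lattice points of a triangle in its \(p\) or \(q\) extreme rows, so they form an interval in each row. This gives the Hankel structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banded}]
Take \(S=\{1\}\times\{-q,\dots,p\}\) and \(K=I-zA\). Then \(c=1\), \(\delta=\det A\), and \(\mu_{n,r,s}=(A^n)_{r,s}\) for all \(n\in\ZZ\). Both bands are \(((0,0),\dots,(0,N-1))\), so \(\det\mu(\BB,\BB')=1\). Levels equal heights, and every point is free. The moved sets are
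\begin{align*}
\widehat U&=\bigl((-\flr{i/p},\,i\bmod p)\bigr)_{i<k},&
\widehat V^*&=\bigl((\flr{i/p},\,N-1-(i\bmod p))\bigr)_{i<m},\\
\widehat V&=\bigl((\flr{j/q},\,j\bmod q)\bigr)_{j<k},&
\widehat U^*&=\bigl((-\flr{j/q},\,N-1-(j\bmod q))\bigr)_{j<m},
\end{align*}
where we have reversed the order of both upper sets. The determinants in Theorem~\ref{thm:hankel} are therefore \(H^{p,q}_k(n;A)\) and \(H^{p,q}_m(-n;A^R)\).

The exponent of \(A_{h,h+p}\) in \(\wt(U)\) counts the integers \(i\equiv h\pmod p\) with \(h<i<k\). Its exponent in \(\wt(V^*)\) counts those with \(k\le i\le h\). The difference is \(\flr{(k-1-h)/p}\). The count for \(A_{h+q,h}\) is the same with \(q\) in place of \(p\).
\end{proof}

\section{Moments with generic weights}\label{sec:generic}

In this section and the next, \(S\) generates \(\ZZ^2\) and the weights are generic. We write \(d_N\) for \(d\) when \(N\) varies. Implied constants depend only on \(S\), and on the parameter \(h\) once it is introduced.

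Just above the \(x\)-axis, \(\Delta\) is bounded by two lines \(x=\theta_0y\) and \(x=c+\theta_\infty y\). Define
\[
\tau_1=\theta_0,\qquad \tau_{-1}=-\theta_\infty,\qquad \kappa=\tau_1+\tau_{-1}.
\]
Let \(\tau'_{\pm1}\) and \(\kappa'\) be the same quantities for the reflection of \(S\) in the \(x\)-axis. The matrix of the reflected step set is the transpose of \(K\), up to renaming the weights. A step \((a,p)\) satisfies \(\theta_0p\le a\le c+\theta_\infty p\). Thus \(\kappa p\le c\), with equality exactly when the two lines meet at height \(p\). Consequently
\begin{equation}\label{eq:kappa}
\kappa+\kappa'\le \frac cp+\frac cq,\quad\text{with equality if and only if \(S\) is bitriangular.}
\end{equation}

Let \(G_N\) be the directed multigraph on the heights \(0,\dots,N-1\) whose edges are the steps.

\begin{lem}\label{lem:connected}
Let \(N\ge p+q\) and \(0\le r,s<N\). Every multiset of steps of total height \(s-r\) can be arranged into a walk from \(r\) to \(s\) in \(G_N\). The graph \(G_N\) is strongly connected, and the total lengths of its cycles have greatest common divisor \(1\).
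\end{lem}
\begin{proof}
At each height, either all up steps or all down steps are allowed. So we can continue as long as steps of both kinds remain, and afterwards we move monotonically to \(s\).

Some multiset of total height zero contains every step. Adding many copies of it makes any integer combination of steps nonnegative. Applying this to \((0,s-r)\) gives strong connectivity. Applying it to \((1,0)\) and \((0,0)\) gives closed walks whose total lengths differ by one.
\end{proof}

A \emph{term} of a minor of \(K\) is obtained by matching its rows with its columns and choosing a monomial in each matched entry. Its \emph{length} is its exponent of \(z\). Distinct terms are distinct monomials in the weights, so they do not cancel. For a rational function, \(\ord\) is its order of vanishing at \(z=0\), and \(\deg\) is the order of its pole at \(z=\infty\).

\begin{lem}\label{lem:orders}
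There is a positive integer \(L\) such that \(d_N=cN\) if \(L\mid N\), and \(d_{N+L}=d_N+cL\) for all large \(N\). For large \(N\) and \(0\le r<N\), we have \(d_N=cN+O(1)\) and
\[
\ord(K^{-1})_{0,r}\le\tau_1r+O(1),\qquad -\deg(K^{-1})_{0,r}\le\tau_{-1}r+O(1).
\]
The same bounds hold for \((K^{-1})_{r,0}\) with \(\tau'\) in place of \(\tau\).
\end{lem}
\begin{proof}
The side of \(\Delta\) on the line \(x=c+\theta_\infty y\) joins two steps \((a_1,p_1)\) and \((a_2,-q_1)\), where \(p_1>0\) and \(q_1\ge0\). Let \(L=p_1+q_1\). We can permute \(L\) consecutive heights by moving the lowest \(q_1\) up by \(p_1\) and the others down by \(q_1\). These steps have total length \(q_1a_1+p_1a_2=cL\). Hence \(d_{N+L}\ge d_N+cL\). Together with \(d_N\le cN\), this proves the statements on \(d_N\).

By Lemma~\ref{lem:connected}, there is a walk from \(0\) to \(r\) in which all but \(O(1)\) steps lie on the line \(x=\theta_0y\). This gives the bound on the order.

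For the degree, let \(\pi\) act as above on the first \(\flr{N/L}\) blocks of \(L\) heights and fix the remaining heights. It gives a term of \(P\) of length \(cN+O(1)\). Form a directed graph \(\Gamma\) with an arc from \(y\) to \(y'\) whenever \(K_{y,\pi(y')}\ne0\).

The restriction of \(\Gamma\) to a \(\pi\)-stable interval with at least \(p+q\) elements is strongly connected. Indeed, suppose that no arc of the restriction leaves a nonempty set \(Y\). Since \(K\) has nonzero diagonal, we have \(Y\subset\pi(Y)\), so \(Y=\pi(Y)\). Then no step within the interval leaves \(Y\), and Lemma~\ref{lem:connected} shows that \(Y\) is the whole interval.

If \(y\equiv q_1\pmod L\) and \(y,y+L\) lie in full blocks, then \(\pi(y)=y-q_1\) and \(\pi(y+L)=y+p_1\). So \(\Gamma\) has an arc from \(y\) to \(y+L\). Using strong connectivity near \(0\) and near \(r\), and erasing loops, we find a simple path from \(\pi^{-1}(0)\) to \(r\) with \(r/L+O(1)\) arcs of this kind and \(O(1)\) other arcs.

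For each arc from \(y\) to \(y'\) on this path, match row \(y\) with column \(\pi(y')\), and keep \(\pi\) on the rows off the path. This gives a term of the minor with row \(r\) and column \(0\) deleted. Each arc of the first kind changes the length by \(a_1-a_2=\theta_\infty L\). Thus \(\deg(\adj K)_{0,r}\ge cN+\theta_\infty r-O(1)\), as required. The last statement follows by reflecting \(S\).
\end{proof}

We next study the Galois group of \(P\). The irreducibility argument below is the classical one for determinants with independent entries, going back to Frobenius. For a related use of multi-affinity and specialization to compute Galois groups, see \cite{BCM}.

\begin{lem}\label{lem:primitive}
Let \(N\ge p+q\). Then \(P\) is irreducible as a polynomial in \(z\) and the weights, and it involves every weight. No quotient of two distinct roots of \(P\) is a root of unity. The Galois group of \(P\) over \(F\) acts primitively on the roots.
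\end{lem}
\begin{proof}
Every edge of \(G_N\) lies on a cycle, so every weight occurs in \(P\). The polynomial \(\det(\operatorname{diag}(t_0,\dots,t_{N-1})-W)\) is homogeneous of degree one in the variables, other than \(z\), of each row and of each column. In a factorization, the variables of a row or column therefore occur in only one factor. The variable \(t_r\) links row \(r\) with column \(r\), and an edge from \(r\) to \(s\) links row \(r\) with column \(s\). By connectivity all these variables occur in the same factor. The other factor lies in \(\CC[z]\) and divides the coefficient of \(t_0\cdots t_{N-1}\), which is \(1\). Hence this polynomial and its dehomogenization \(P\) are irreducible.

Let \(\xi_1,\dots,\xi_d\in\overline F\) be the roots. If \(\omega=\xi_i/\xi_j\) is a root of unity, then \(P(\omega z)\) and \(P(z)\) have a common root and the same constant term, so they are equal. Each cycle of \(G_N\) gives a term of \(P\), so \(\omega=1\) by Lemma~\ref{lem:connected}.

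Suppose that there is a nontrivial system of blocks \(Y_1,Y_2,\dots\) of roots. Put \(f_j(z)=\prod_{\xi\in Y_j}(z-\xi)\), and let \(\Pi\) be the \(\overline F\)-span of the \(f_j\), so that \(\dim\Pi\ge2\). Fix \(\xi\in Y_1\) and a weight \(w\), and let \(F_w\) be the field generated over \(\CC\) by the other weights. Write \(P=Q_0+wQ_1\), with \(Q_0,Q_1\) free of \(w\). Since \(P\) does not divide \(Q_1\), we have \(w=-Q_0(\xi)/Q_1(\xi)\). Thus \(F(\xi)=F_w(\xi)\) is a rational function field over \(F_w\).

By L\"uroth's theorem, the fixed field of the stabilizer of \(Y_1\) is generated over \(F_w\) by \(\rho_1(\xi)/\rho_2(\xi)\), for some coprime \(\rho_1,\rho_2\in F_w[z]\). The minimal polynomial \(f_1\) of \(\xi\) over this field is proportional to \(\rho_2(\xi)\rho_1(z)-\rho_1(\xi)\rho_2(z)\). Taking conjugates, we see that \(\Pi\) is spanned by \(\rho_1\) and \(\rho_2\). So the reduced echelon basis of \(\Pi\) has coefficients in \(F_w\). This holds for every \(w\), and hence the coefficients lie in \(\CC\). The quotient of the two basis elements is a nonconstant \(\rho\in\CC(z)\) that takes the same value at all elements of \(Y_1\).

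For \(\omega\in\CC\setminus\{0\}\), multiplying the weights of steps of length \(a\) by \(\omega^{-a}\) is an automorphism of \(F\) that sends \(P(z)\) to \(P(z/\omega)\). Extending it to \(\overline F\), we get \(\rho(\omega\xi_i)=\rho(\omega\xi_j)\) for some \(i\ne j\). One pair \(i,j\) occurs for infinitely many \(\omega\), so \(\rho(z\xi_i)=\rho(z\xi_j)\) identically. Comparing Laurent coefficients shows that \(\xi_i/\xi_j\) is a root of unity, a contradiction.
\end{proof}

In particular the roots are simple. By \eqref{eq:diff} and partial fractions,
\begin{equation}\label{eq:spectral}
\mu_{n,r,s}=\sum_{i=1}^d\xi_i^{-n}R_i(r,s),\qquad
R_i=-\frac{\adj K(\xi_i)}{\xi_iP'(\xi_i)}.
\end{equation}
Each \(R_i\) has rank one and is annihilated by \(K(\xi_i)\) on both sides.

We now send a bounded number of roots to \(0\) or to \(\infty\). Fix a multiple \(h\ge p+q\) of \(L\), put \(g=d_h\), and let \(N\) be large, so that \(d=g+d_{N-h}\). Let \(K_1,K_2\) be the diagonal blocks of \(K\) of sizes \(h\) and \(N-h\), and let \(-W_{12},-W_{21}\) be the other two blocks. We call the steps in these last two blocks \emph{crossing}. Let \(\zeta_1,\dots,\zeta_g\) be the roots of \(P_1=\det K_1\), and let \(\zeta_{g+1},\dots,\zeta_d\) be those of \(P_2=\det K_2\). Put \(E=F(\zeta_1,\dots,\zeta_d)\). Since \(P_1\) and \(P_2\) involve disjoint sets of indeterminates over the algebraically closed field \(\CC\), the group \(\operatorname{Gal}(E/F)\) is the direct product of their Galois groups.

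For \(\eta\in\{1,-1\}\) and a positive integer \(M\), consider
\begin{equation}\label{eq:degenerate}
\widetilde K(z)=\begin{pmatrix}K_1(t^{-\eta}z)&-t^MW_{12}(z)\\-t^MW_{21}(z)&K_2(z)\end{pmatrix}.
\end{equation}
This multiplies each weight by a power of \(t\). The new weights are again algebraically independent over \(\CC\), so every statement on generic weights applies to \(\widetilde K\). Let \(\nu\) be the order in \(t\) on the field \(E((t))\).

\begin{lem}\label{lem:degenerate}
There is \(M\), depending only on \(S\) and \(h\), such that for large \(N\) the roots \(\xi_i\) and the matrices \(R_i\) of \(\widetilde K\) have the following properties.
\begin{enumerate}
\item The roots lie in \(E((t))\), with \(\xi_i=t^\eta(\zeta_i+O(t))\) for \(i\le g\) and \(\xi_i=\zeta_i+O(t)\) for \(i>g\). Acting on coefficients, \(\operatorname{Gal}(E/F)\) permutes the \(\xi_i\) and the \(R_i\) as it permutes the \(\zeta_i\).
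\item If \(i>g\), then \(\nu(R_i(h,h))=0\), and \(\nu(R_i(r,s))\ge-O(1)\) for all \(r,s\).
\item If \(i\le g\), then \(\nu(R_i(0,0))=0\), and, for all \(r\),
\[
\nu(R_i(0,r))\le\tau_\eta r+O(1),\qquad \nu(R_i(r,0))\le\tau'_\eta r+O(1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Substitute \(z=t^eZ\), where \(e\in\{0,\eta\}\). A term of length \(\ell\) with \(j\) crossing steps then has order \(e\ell+Mj+O(1)\) in \(t\). For terms of \(\det\widetilde K\), and of \((\adj\widetilde K)_{r,s}\) with \(r,s\le h\), we have \(-O(1)\le\ell\le d+O(1)\). Here the lower bound holds because the total height of the steps is bounded, and the upper bound follows from \eqref{eq:deg}.

The terms of \(\det\widetilde K\) without crossing steps add up to \(P_1(t^{e-\eta}Z)P_2(t^eZ)\), whose order in \(t\) is \(o_e=\min(0,ed)+O(1)\). So we can choose \(M\), independently of \(N\), such that all the above terms with a crossing step have order greater than \(o_e\).

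Modulo \(t\), the polynomial \(t^{-o_e}\det\widetilde K(t^eZ)\) is a nonzero monomial in \(Z\) times \(P_1(Z)\) if \(e=\eta\), and times \(P_2(Z)\) if \(e=0\). By Hensel's lemma each \(\zeta_i\) lifts uniquely to a root. This accounts for all \(d\) roots and proves (1). It also shows that the denominator of \(R_i\) in \eqref{eq:spectral} has order \(o_\eta\) for \(i\le g\) and order \(o_0\) for \(i>g\).

For \(r,s<h\), the terms of \((\adj\widetilde K)_{r,s}\) without crossing steps come from \((\adj K_1)_{r,s}P_2\). The Laurent polynomial \((\adj K_1)_{r,s}\) is nonzero by Lemma~\ref{lem:connected}, and it is free of the weights in row \(s\). By Lemma~\ref{lem:primitive} it does not vanish at any root of \(P_1\). Hence, for \(i\le g\) and \(r,s<h\), we have \(\nu(R_i(r,s))=0\), and the leading coefficient of \(R_i(r,s)\) is algebraic over the weights in \(K_1\). In the same way \(\nu(R_i(h,h))=0\) for \(i>g\). For \(e=0\), every term of every minor has order at least \(-O(1)\), which completes the proof of (2).

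Finally, let \(i\le g\) and \(r\ge h\). Since \(\nu(\xi_i)\ne0\), the matrix \(K_2(\xi_i)\) is invertible. From \(R_i\widetilde K(\xi_i)=0\) we obtain
\[
R_i(0,r)=t^M\sum w_{\sigma,y}\,R_i(0,y)\,\xi_i^{a}\,\bigl(K_2(\xi_i)^{-1}\bigr)_{y+j-h,\,r-h},
\]
summed over the crossing steps \(\sigma=(a,j)\) starting at heights \(y<h\). The leading coefficients of all factors other than \(w_{\sigma,y}\) are algebraic over the noncrossing weights. Thus leading terms cannot cancel, and the order of the sum is at most that of any summand. Take a summand with \(y+j=h\), which exists since \(h\ge p\). The order of its last factor is \(\ord(K_2^{-1})_{0,r-h}\) if \(\eta=1\), and \(-\deg(K_2^{-1})_{0,r-h}\) if \(\eta=-1\). Lemma~\ref{lem:orders} gives the first bound in (3). The second follows in the same way from \(\widetilde K(\xi_i)R_i=0\).
\end{proof}

\begin{prop}\label{prop:galois}
For large \(N\), the Galois group of \(P\) over \(F\) contains the alternating group. If \(\xi_1^{n_1}\cdots\xi_d^{n_d}\in F\) for integers \(n_i\), then all \(n_i\) are equal.
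\end{prop}
\begin{proof}
Fix \(h\) with \(g\ge2\). By Lemma~\ref{lem:degenerate}(1), the Galois group has a nonidentity element moving at most \(g\) roots. A theorem of Jordan \cite[Section~3.3]{DM} states that a primitive permutation group with such an element contains the alternating group, provided that its degree is large in terms of \(g\). This proves the first statement.

The vectors \((n_i)\) with \(\prod\xi_i^{n_i}\in F\) span a subrepresentation of \(\QQ^d\). If it contains a nonconstant vector, then by double transitivity it contains all vectors with sum zero. Then \((\xi_1/\xi_2)^n\in F\) for some \(n\ge1\). Exchanging \(\xi_1\) and \(\xi_2\) gives \((\xi_1/\xi_2)^{2n}=1\), contrary to Lemma~\ref{lem:primitive}.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We will need the following uniform version of the Skolem--Mahler--Lech theorem, due to Evertse, Schlickewei, and Schmidt.

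\begin{thm}\label{thm:ESS}\cite[Theorem~1.2]{ESS}
Let \(g\ge3\), and let \(a_1,\dots,a_g,\zeta_1,\dots,\zeta_g\) be nonzero elements of a field of characteristic zero. If no \(\zeta_i/\zeta_j\) with \(i\ne j\) is a root of unity, then \(\sum_i a_i\zeta_i^n=0\) for at most \(\exp((6g)^{3g})\) integers \(n\).
\end{thm}

Let \(N\) be large, and write \(R_i(r,s)=f_i(r)\bar f_i(s)\). For sets \(U,V\) of size \(k\), define the \(k\times d\) matrices
\[
\Phi(U)=\bigl(\xi_i^{x(u)}f_i(y(u))\bigr)_{u,i},\qquad
\Psi(V)=\bigl(\xi_i^{-x(v)}\bar f_i(y(v))\bigr)_{v,i}.
\]
Let \(\Phi_I(U)\) and \(\Psi_I(V)\) be their maximal minors with column set \(I\), and put \(\xi_I=\prod_{i\in I}\xi_i\). By \eqref{eq:spectral} and the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
\det\mu(U,V+n)=\sum_{|I|=k}\xi_I^{-n}\,\Phi_I(U)\Psi_I(V).
\end{equation}
By Proposition~\ref{prop:galois}, the \(\xi_I\) in this sum are distinct, and the Galois group is transitive on the sets \(I\). It permutes the columns of \(\Phi(U)\) up to nonzero factors. Hence either all \(\Phi_I(U)\) vanish or none does, and likewise for \(\Psi_I(V)\).

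\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)} and \textup{(2)}]
If \(L\mid N\), the weights are regular by Lemma~\ref{lem:orders}, so Theorem~\ref{thm:general} applies for every \(k\). The matrices \(\mu(U,U)\) and \(\mu(V,V)\) are invertible, so \(\Phi(U)\) and \(\Psi(V)\) have rank \(k\). Therefore \eqref{eq:CB} is not identically zero, which proves (1). Statement (2) follows from Theorem~\ref{thm:hankel} and Proposition~\ref{prop:depth}, since moving the points multiplies the determinants by nonzero monomials.
\end{proof}

For a finite nonempty set \(X\subset\Sigma\), define its \emph{width} by
\[
\wdt(X)=\max_{u\in X}x(u)-\min_{u\in X}x(u).
\]
We prove (3) by comparing a lower and an upper bound for the widths of the four sets.

\begin{lem}\label{lem:rank}
Let \(X\) lie in the lowest \(D\) rows. If the \(\phi_u\), \(u\in X\), are independent, then \(|X|\le p\wdt(X)+O(D)\). If the \(\psi_u\), \(u\in X\), are independent, then \(|X|\le q\wdt(X)+O(D)\). For the highest \(D\) rows the same holds with \(p\) and \(q\) exchanged.
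\end{lem}
\begin{proof}
We prove the first statement; the others follow by reflecting the strip and reversing paths. Enclose \(X\) in a box with \(D\) rows and \(\wdt(X)+1\) columns, and let \(\sigma\) be the longest step of height \(p\). Let \(u\) be a point of the box with \(y(u)\ge p\) whose distance from both vertical sides exceeds a suitable constant. Then \eqref{eq:rec} at \(u-\sigma\) expresses \(\phi_u\) through points of the box that are lower than \(u\), or in the same row and to its left. Hence the vectors of the box span a space of dimension at most \(p\wdt(X)+O(D)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
Consider a law \eqref{eq:law} of depth \(D\). We must show that \(N=O(D)\), so we may assume that \(N/D\) is large.

Expand both sides by \eqref{eq:CB} and compare the exponential sequences. For every \(k\)-set \(I\) there is a set \(J\) of size \(m=|U^*|\) with \(\xi_I\xi_J=\gamma^{-1}\in F\). Since \(0<k<d\), Proposition~\ref{prop:galois} shows that \(J\) is the complement \(I^c\). Hence \(k+m=d\) and
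\begin{equation}\label{eq:minors}
\Phi_I(U)\Psi_I(V)=C\,\Phi_{I^c}(U^*)\Psi_{I^c}(V^*)\ne0\qquad(|I|=k).
\end{equation}

Fix \(h\), depending only on \(S\), so that \(g\ge3\) and Proposition~\ref{prop:galois} applies to \(P_1\). It also applies to \(P_2\), since \(N\) is large. For \(\eta=\pm1\), replace the weights by those of \eqref{eq:degenerate}. Put \(h_i=0\) for \(i\le g\) and \(h_i=h\) for \(i>g\), and choose
\[
f_i(r)=R_i(r,h_i),\qquad \bar f_i(s)=R_i(h_i,s)/R_i(h_i,h_i).
\]
Call the first \(g\) columns \emph{special}. The group \(\operatorname{Gal}(E/F)\) preserves \(\nu\) and permutes the columns of each of \(\Phi(U),\Psi(V),\Phi(U^*),\Psi(V^*)\). It contains the product of the alternating groups on the special and the nonspecial columns. So, for each of the four sets \(X\), the order of a maximal minor of its matrix depends only on the number \(j\) of special columns. Denote this order by \(\nu_X(j)\).

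If \(k\le m\), call \(U,V\) the \emph{small} sets and \(U^*,V^*\) the \emph{large} sets; otherwise do the opposite. Define
\[
\lambda(X)=\nu_X(j)-\nu_X(j-1),\qquad
j=\begin{cases}1&\text{if \(X\) is small},\\ g&\text{if \(X\) is large}.\end{cases}
\]
The minors involved exist because \(0<k<d\) and \(d\ge2g\). Take orders in \eqref{eq:minors}, once with one special column for the small sets and once with none, and subtract. This gives
\begin{equation}\label{eq:zero}
\lambda(U)+\lambda(V)+\lambda(U^*)+\lambda(V^*)=0.
\end{equation}

\textbf{Claim:} We have
\begin{align*}
\lambda(X)&\le\eta\,x(u)+\tau'_\eta\, y(u)+O(1)&&(u\in X,\ X=U\text{ or }U^*),\\
\lambda(X)&\le-\eta\,x(v)+\tau_\eta\, y(v)+O(1)&&(v\in X,\ X=V\text{ or }V^*),
\end{align*}
with no exception if \(X\) is small, and with \(O(1)\) exceptions at each height if \(X\) is large.

We prove the first inequality; the second is proved in the same way using \(\Psi\). With \(j\) as above, take the columns \(1,\dots,j\) of \(\Phi(X)\) and \(|X|+1-j\) nonspecial columns. By Cramer's rule they satisfy a linear relation in which the special columns have coefficients of order \(\nu_X(j-1)\), and the others have coefficients of order \(\nu_X(j)\). By Lemma~\ref{lem:degenerate}(2), all entries in nonspecial columns have order at least \(-O(1)\). Thus there are \(c_1,\dots,c_j\) of order zero with
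\[
\nu\Bigl(\sum_{i=1}^jc_i\,\xi_i^{x(u)}f_i(y(u))\Bigr)\ge\lambda(X)-O(1)\qquad(u\in X).
\]
By Galois symmetry all summands have the same order. By Lemma~\ref{lem:degenerate}(3), this order is at most \(\eta x(u)+\tau'_\eta y(u)+O(1)\). So the inequality holds unless the leading coefficients cancel, which cannot happen for \(j=1\). For \(j=g\), cancellation is an equation \(\sum_{i\le g}a_i\zeta_i^{x(u)}=0\), where the nonzero \(a_i\) depend on \(u\) only through \(y(u)\). Theorem~\ref{thm:ESS} and Lemma~\ref{lem:primitive} show that it has \(O(1)\) solutions at each height. This proves the claim.

Delete the exceptions for both values of \(\eta\). Delete also the points of \(U,V\) outside the lowest \(D\) rows, and those of \(U^*,V^*\) outside the highest \(D\) rows. Altogether \(O(D)\) points are lost. The remaining sets \(U_0,V_0,U_0^*,V_0^*\) are nonempty: the small ones by the definition of depth, and the large ones because they had at least \(d/2\) points.

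For any \(u,v,u^*,v^*\) in these four sets, \eqref{eq:zero} and the claim give
\[
0\le\eta\bigl(x(u)-x(v)+x(u^*)-x(v^*)\bigr)+(\tau_\eta+\tau'_\eta)N+O(D).
\]
Choose the points to minimize the right-hand side, separately for \(\eta=1\) and \(\eta=-1\), and add the two inequalities. We obtain
\[
\wdt(U_0)+\wdt(V_0)+\wdt(U^*_0)+\wdt(V^*_0)\le(\kappa+\kappa')N+O(D).
\]
Since the determinants in \eqref{eq:law} are not identically zero, Lemma~\ref{lem:rank} applies to all four sets. It bounds the same sum from below by
\[
\frac kp+\frac kq+\frac mq+\frac mp-O(D)=\Bigl(\frac cp+\frac cq\Bigr)N-O(D).
\]
As \(S\) is not bitriangular, the inequality \eqref{eq:kappa} is strict. Therefore \(N=O(D)\).
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(3) concerns generic weights and does not exclude further identities for special weights. If \(S\) is bitriangular but \(\sigma_+\) or \(\sigma_-\) is not a primitive vector, our construction may leave a bounded number of points in the interior of the strip. We have not determined when these points can be avoided.
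\end{remark}

\section{Reciprocity for singular tridiagonal matrices}\label{sec:singular}

In this section we show that regularity is unnecessary for three-term recurrences. The argument is a direct application of the particle--hole duality in \cite[Proposition~2]{Borodin}. The connection between dual weights and reversed Jacobi matrices goes back to de Boor and Saff \cite{dBS}.

Suppose that \(S\) consists of \((a,1)\), \((b,-1)\), and any number of horizontal steps. Let \(\lambda\) be the product of the \(2(N-1)\) weights of the nonhorizontal steps, and put
\[
H_k(n)=\det(\mu_{n+i+j,0,0})_{i,j=0}^{k-1},\qquad
H^*_m(n)=\det(\mu_{n+i+j,N-1,N-1})_{i,j=0}^{m-1}.
\]

\begin{thm}\label{thm:singular}
For arbitrary weights with \(\lambda\ne0\), let \(k+m=d\) and \(e=(a+b)(N-1)-2d+2\). Then \(H_d(0)\ne0\) and
\[
H_k(n)=\lambda^{-m}H_d(0)\,\delta^nH^*_m(e-n)\qquad(n\in\ZZ).
\]
\end{thm}
\begin{proof}
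Let \(Q\) and \(Q^*\) be the first and last diagonal entries of \(\adj K\). The Desnanot--Jacobi identity gives
\begin{equation}\label{eq:DJ}
QQ^*\equiv\lambda z^{(a+b)(N-1)}\pmod P.
\end{equation}
By \eqref{eq:diff}, the two moment sequences depend only on \(P\) and on the classes of \(Q,Q^*\) modulo \(P\). We prove the result for every \(P\) of degree \(d\) with \(P(0)=1\) and every invertible class \(Q\), with \(Q^*\) defined by \eqref{eq:DJ}. The moments are regular functions on the irreducible variety of these pairs. To prove identities between them, we may thus assume that \(P=\prod_i(1-y_iz)\) with distinct \(y_i\).

Put \(\pi_i=\prod_{j\ne i}(y_i-y_j)\). The two sequences are \(\sum_i\omega_iy_i^n\) and \(\sum_i\omega_i^*y_i^n\), where
\[
\omega_i=Q(y_i^{-1})y_i^{d-1}/\pi_i,\qquad \omega_i\omega_i^*=\lambda y_i^{-e}/\pi_i^2.
\]
For \(I\subset[d]=\{1,\dots,d\}\), let \(D_I=\prod(y_i-y_j)^2\), taken over \(i<j\) in \(I\). Then \(H_k(n)=\sum_{|I|=k}D_I\prod_{i\in I}\omega_iy_i^n\), and similarly for \(H^*_m\). If \(J=[d]\setminus I\), then \(\prod_{j\in J}\pi_j^2=D_{[d]}D_J/D_I\). Hence
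\[
D_I\prod_{i\in I}\omega_iy_i^n=\lambda^{-m}H_d(0)\,\delta^n\,D_J\prod_{j\in J}\omega_j^*y_j^{e-n},
\]
and summing over \(I\) gives the identity. Finally, \(H_d(0)=\pm\delta^{d-1}\prod_iQ(y_i^{-1})\). This formula extends to repeated roots and shows that \(H_d(0)\ne0\).
\end{proof}

For the matrix \(A\) of Theorem~\ref{thm:J}, now allowed to be singular, \(d\) is the number of nonzero eigenvalues counted with multiplicity, \(\delta\) is their product, and \(e=2(N-d)\). As an example we treat the strips excluded in \cite[Conjecture~53]{CK} and \cite[Theorem~1.5]{JKKSS}.

\begin{cor}
Let \(N\equiv2\pmod 3\) and \(k+m=N-1\). For \(n\ge1\), let \(M_n\) be the number of Motzkin paths of length \(n\) and height at most \(N-1\), and extend this sequence to \(n\le0\) by its recurrence. Then
\[
\det(M_{n+i+j})_{i,j=0}^{k-1}
=(-1)^{n\flr{N/3}}\Bigl(\frac{2N+2}{3}\Bigr)^{n-1}\det(M_{2-n+i+j})_{i,j=0}^{m-1}.
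\]
\end{cor}
\begin{proof}
The characteristic polynomial of \(A\) takes the value \(\sin((N+1)\vartheta)/\sin\vartheta\) at \(1+2\cos\vartheta\). It has a simple zero at the origin and \(\flr{N/3}\) negative zeros. Differentiating at \(\vartheta=2\pi/3\) gives \(\delta=(-1)^{\flr{N/3}}(2N+2)/3\).

We have \(d=N-1\), \(e=2\), and \(H^*_m=H_m\). The case \(k=0\) of Theorem~\ref{thm:singular} gives \(H_d(0)^2\delta^2=1\). Since \(A\) is real and symmetric, all \(\omega_i\) are nonnegative, so \(H_d(0)=1/|\delta|\). The result follows from Theorem~\ref{thm:singular}.
\end{proof}

\end{document}
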